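\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem*{thma}{Theorem A}
\newtheorem*{thmb}{Theorem B}
\newcommand{\g}{\mathfrak g}
\newcommand{\n}{\mathfrak n}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\K}{\Bbbk}
\newcommand{\bd}{\mathbf d}
\newcommand{\bn}{\mathbf n}
\newcommand{\F}{\mathcal F}
\newcommand{\w}{\underline w_0}
\newcommand{\Dq}{\mathcal D^q_{\w}}
\newcommand{\wt}{\operatorname{wt}}
\newcommand{\gr}{\operatorname{gr}}

\begin{document}

\title{Degree cones and skew-polynomial degenerations of quantum groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the weight-compatible filtrations of $U_q(\n^-)$ whose associated graded algebra is a skew-polynomial algebra. In simply-laced type, each of them is obtained by assigning degrees to Lusztig's root vectors for a reduced decomposition of the longest element. In every other type there are further filtrations, and all of them are reached from Lusztig's by a local move. We also give the facets and the extremal rays of the quantum degree cone, for every type and every reduced decomposition.
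\end{abstract}

\maketitle

\section{Introduction}

\subsection{Motivation}
Let $\g$ be a complex simple Lie algebra of rank $n$ with $N$ positive roots. Backhaus, Fang and Fourier \cite{BFF} look for filtrations of $U(\n^-)$ for which all simple modules acquire monomial defining ideals. Their first question on the quantum side, (Q1), asks for filtrations of $U_q(\n^-)$ with a skew-polynomial associated graded algebra. They construct such filtrations from a reduced decomposition $\w$ of the longest element, by giving degrees to Lusztig's root vectors. The admissible degrees are the lattice points of the \emph{quantum degree cone} $\Dq$. We denote the resulting filtrations by $\F^{\bd}_{\w}$.

This leaves two problems.
\begin{enumerate}
\item The cone $\Dq$ is defined by the monomials occurring in the Levendorskii--Soibelman formula, which are not known in general. What is this cone?
\item Does (Q1) have other solutions?
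\end{enumerate}
The second problem is relevant to monomial bases. In types $\tt C_n$, $\tt B_3$ and $\tt G_2$, the globally monomial degrees found in \cite{BFF} lie in no quantum degree cone, but this only rules out Lusztig's choice of generators.

\subsection{The quantum degree cones}
Let $\w=s_{i_1}\cdots s_{i_N}$, with associated roots $\beta_1,\dots,\beta_N$. Write $a^+$ for the smallest index $b>a$ with $i_b=i_a$. It exists for $N-n$ values of $a$. Let $c_{ij}=(\alpha_i^\vee,\alpha_j)$.

\begin{thma}
For every $\g$ and every $\w$, the cone $\Dq$ is defined by the $N-n$ linearly independent inequalities
\[
d_{\beta_a}+d_{\beta_{a^+}}>-\sum_{a<l<a^+}c_{i_li_a}\,d_{\beta_l}.
\]
Its points are the functions
\[
\beta\longmapsto \xi(\beta)+\sum_a t_a\max\bigl(0,(s_{i_1}\cdots s_{i_a}\varpi_{i_a},\beta)\bigr),
\]
where $\xi$ is linear, $t_a>0$, and $a$ runs over the indices for which $a^+$ exists.
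\end{thma}

We allow negative degrees. Intersecting with the positive orthant gives the cone of \cite{BFF}.

\subsection{All answers to (Q1)}
Call a filtration of $U_q(\n^-)$ \emph{skew-polynomial} if it is compatible with weights and its associated graded algebra has homogeneous generators subject only to relations $x_ax_b=\lambda_{ab}x_bx_a$. Nothing is assumed about the non-zero scalars $\lambda_{ab}$, about the elements lifting the $x_a$, or about the coproduct. Our main result is the following.

\begin{thmb}
\begin{enumerate}
\item If $\g$ is simply laced, every skew-polynomial filtration equals $\F^{\bd}_{\w}$ for some $\w$ and some integral $\bd\in\Dq$. The function $\bd$ and the commutation class of $\w$ are unique.
\item For arbitrary $\g$, the same holds for the filtrations such that, for some enumeration of the positive roots, $x_ax_b=q^{(\beta_a,\beta_b)}x_bx_a$ whenever $a<b$.
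\item If $\g$ is not simply laced, there are skew-polynomial filtrations not of the form $\F^{\bd}_{\w}$. Each of them is obtained from some $\F^{\bd}_{\w}$ by finitely many changes of degrees and flips.
\end{enumerate}
\end{thmb}

A flip replaces one generator $X_aX_b-\tau X_bX_a$ by $X_aX_b-\sigma X_bX_a$; see Definition~\ref{def:flip}. Part (1) is a converse to the Levendorskii--Soibelman formula: the reduced decomposition can be recovered from the mere existence of a straightening law.

\subsection{Remarks on earlier work}
Filtrations of this kind go back to De Concini and Kac \cite{DCK}. Fang, Fourier and Reineke constructed one in type $\tt A_n$ with monomial ideals \cite{FFR1}. In \cite{FFR2} they identified $\Dq$ with the negative tight monomial cone, which is the cone in Theorem A, for decompositions adapted to a Dynkin quiver, and proposed this description in general. Theorem A is also close to triangularity results for the dominance order of cluster algebras \cite{KK,Qin}. Here it is a by-product of the proof of Theorem B.

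The graph in Section~\ref{sec3} is a quantum analogue of the smoothing diagrams of Matviichuk, Pym and Schedler \cite{MPS}, which Lu and Matviichuk \cite{LM} applied to Poisson CGL extensions. We borrow this idea from them. The new point is that, for $U_q(\n^-)$, Kashiwara's derivations force the graph to come from a word in the simple reflections. The smallest example for Theorem B(3) is a presentation of $U_q^+(\tt B_2)$ used by Andruskiewitsch and Dumas \cite{AD}.

This paper does not settle the conjecture of \cite{BFF} that globally monomial degrees exist in every type. It determines the filtrations available for the quantum version of that problem.

\subsection{Organization of paper}
Section~\ref{sec2} attaches a bilinear form to a skew-polynomial filtration and shows that Lusztig's filtrations are recognized by their forms. Section~\ref{sec3} determines the structure of this form. Theorem A and Theorem B(1),(2) are proved in Section~\ref{sec4}, and Theorem B(3) in Section~\ref{sec5}. Section~\ref{sec6} contains examples.

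\section{Quantum groups and skew-polynomial filtrations}\label{sec2}

\subsection{Notations and basic properties}
Short roots have square length $2$. We put $\ell_i=(\alpha_i,\alpha_i)/2$, $\alpha_i^\vee=\alpha_i/\ell_i$ and $m=\max_i\ell_i\in\{1,2,3\}$. Let $\K=\mathbb C(q)$ and $A=U_q(\n^-)$, graded by the root lattice with $\wt F_i=\alpha_i$. By \cite{Kas} there are linear maps $\partial_j:A\to A$ with
\begin{equation}\label{eq:der}
\partial_j(F_i)=\delta_{ij},\qquad
\partial_j(uv)=\partial_j(u)v+q^{-(\alpha_j,\wt u)}u\,\partial_j(v).
\end{equation}

A \emph{filtration} means an increasing, exhaustive, separated and multiplicative $\Z$-filtration of $A$ by weight-graded subspaces.

\begin{definition}
A filtration is \emph{skew-polynomial} if $S=\gr A$ is generated by elements $x_a$, homogeneous for weight and degree, such that $x_ax_b\in\K^*x_bx_a$ and the ordered monomials $x^s$ form a basis.
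\end{definition}

The character of $A$ is $\prod_{\beta>0}(1-e^\beta)^{-1}$, so there is exactly one generator for each positive root. Enumerate the positive roots as $\beta_1,\dots,\beta_N$, with $\wt x_a=\beta_a$. Let $e_a$ be the standard basis of $\Z^N$, let $e_a^*$ be the dual basis, and put $\wt s=\sum s_a\beta_a$. The degrees of the $x_a$ form a function $\bd=(d_\beta)$, which we regard as a linear form on $\Z^N$. If $X_a\in A$ are weight vectors lifting the $x_a$, the filtration is spanned by the ordered monomials $X^s$, with $X^s$ in degree $\bd(s)$. We say that it is \emph{defined by $X$ and $\bd$}.

Conversely, suppose that the ordered monomials in weight vectors $X_a$ form a basis of $A$, and that each $X_aX_b-\lambda_{ab}X_bX_a$ is a combination of ordered monomials of $\bd$-degree less than $d_{\beta_a}+d_{\beta_b}$, with $\lambda_{ab}\in\K^*$. Then $X$ and $\bd$ define a skew-polynomial filtration. Indeed, straightening terminates because there are finitely many words of each weight.

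\subsection{Lusztig's filtrations}
Fix $\w=s_{i_1}\cdots s_{i_N}$. Put $w_a=s_{i_1}\cdots s_{i_a}$, $w_0=1$ in the formulas of this subsection indexed by $b$, and $\beta_a=w_{a-1}\alpha_{i_a}$. Let $F_{\beta_a}$ be Lusztig's root vectors, in the conventions of \cite{BFF}. Their ordered monomials form a basis of $A$ \cite{Lus}. By the Levendorskii--Soibelman formula \cite{LS}, for $a<b$,
\begin{equation}\label{eq:LS}
F_{\beta_b}F_{\beta_a}-q^{-(\beta_a,\beta_b)}F_{\beta_a}F_{\beta_b}
\in\operatorname{span}\{F_{\beta_{a+1}}^{n_{a+1}}\cdots F_{\beta_{b-1}}^{n_{b-1}}\}.
\end{equation}
The cone $\Dq\subset\mathbb R^N$ consists of the $\bd$ for which all monomials occurring on the right have degree less than $d_{\beta_a}+d_{\beta_b}$. It contains every sufficiently rapidly increasing sequence. For integral $\bd\in\Dq$, the $F_{\beta_a}$ and $\bd$ define $\F^{\bd}_{\w}$. Its graded algebra $S_{\w}$ has the relations $x_ax_b=q^{(\beta_a,\beta_b)}x_bx_a$ for $a<b$.

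Define a bilinear form and vectors by
\[
\Lambda_{\w}(e_a,e_b)=
\begin{cases}(\beta_a,\beta_b)&a<b,\\ \ell_{i_a}&a=b,\\ 0&a>b,\end{cases}
\qquad
\gamma_a^{\w}=e_a+\sum_{l<a}c_{i_li_a}e_l,
\qquad
P_a=\sum_{l\le a,\ i_l=i_a}e_l .
\]
Telescoping gives, for any word in the simple reflections and $0\le b<a$,
\begin{equation}\label{eq:tel}
\beta_a+\sum_{b<l<a}c_{i_li_a}\beta_l=s_{i_1}\cdots s_{i_b}\alpha_{i_a}.
\end{equation}
It follows that
\begin{equation}\label{eq:gamma}
\wt\gamma^{\w}_a=\alpha_{i_a},\qquad
\Lambda_{\w}(\,\cdot\,,\gamma_a^{\w})=\ell_{i_a}e_a^*.
\end{equation}
Also $\wt P_a=\varpi_{i_a}-w_a\varpi_{i_a}$.

We use the following known property of the quantum flag minors; see \cite{Cal} and \cite[Chapters 3 and 9]{GY}. There are weight vectors $Y_1,\dots,Y_N\in A$ which commute pairwise up to scalars, such that every element of $A$ is a Laurent polynomial in them, and such that the leading PBW exponent of $Y_a$, for the lexicographic order from the right, is $P_a$. By \eqref{eq:LS}, the $Y_a$ then commute with the same scalars as the monomials $x^{P_a}$ of $S_{\w}$.

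\subsection{The form of a filtration}

\begin{lemma}\label{lem:form}
For any skew-polynomial filtration the following hold.
\begin{enumerate}
\item There is an integral skew form $\omega$ with $x^sx^t=q^{\omega(s,t)}x^tx^s$.
\item The form $\Lambda(s,t)=\frac12\bigl((\wt s,\wt t)+\omega(s,t)\bigr)$ is integral and non-degenerate. The vectors $g_a$ defined by $\Lambda(\,\cdot\,,g_a)=e_a^*$ lie in $\frac1m\Z^N$.
\item There are $C_1,\dots,C_n\in\N^N$ with $\Lambda(C_j,\,\cdot\,)=(\varpi_j,\wt\,\cdot\,)$ and $\sum_j\wt C_j=2\rho$.
\item The generators $x_a$ are unique up to scalars.
\end{enumerate}
\end{lemma}

\begin{proof}
Order the exponents first by $\bd$ and then lexicographically. Let $\nu(u)\in\N^N$ be the largest exponent occurring in $u\in A\setminus\{0\}$. Then $\nu(uv)=\nu(u)+\nu(v)$, and $uv=\kappa vu$ implies $x^{\nu(u)}x^{\nu(v)}=\kappa x^{\nu(v)}x^{\nu(u)}$.

Fix any $\w$ and define $\iota:\Z^N\to\Z^N$ by $\iota(P_a)=\nu(Y_a)$. This map preserves weights and commutation factors. If $\iota(s)=0$, then $\Lambda_{\w}(s,\cdot)=0$, so $\iota$ is injective. Thus distinct monomials in the $Y_a$ have distinct values of $\nu$. Since every $u$ is a Laurent polynomial in the $Y_a$, the value $\nu(u)$ lies in the image of $\iota$. Hence $\iota$ is bijective. This proves (1) and identifies $\Lambda$ with $\Lambda_{\w}$. Now (2) follows from \eqref{eq:gamma}.

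For (3), take $C_j=\nu(Y_a)$, where $a$ is the last index with $i_a=j$. By \eqref{eq:gamma}, the forms $\Lambda_{\w}(P_a,\cdot)$ and $(\varpi_j,\wt\cdot)$ agree on the basis $\gamma^{\w}_b$. The sum of the weights of these $P_a$ is $\rho-w_N\rho=2\rho$.

For (4), let $z\in S$ be a normal weight vector, and write $zx_l=uz$. Comparing largest and smallest exponents shows that $u\in\K x_l$. So all exponents $s$ occurring in $z$ have the same weight and the same $\omega(s,\cdot)$. By (2), $z$ is a monomial. The members of any other system of generators are normal weight vectors, hence monomials, and so they are multiples of the $x_a$.
\end{proof}

\subsection{Recognizing Lusztig's filtrations}

\begin{lemma}\label{lem:rigid}
Suppose that a skew-polynomial filtration, with degree function $\bd$, has the relations of $S_{\w}$. Then $\bd\in\Dq$, and the filtration is $\F^{\bd}_{\w}$.
\end{lemma}

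\begin{proof}
Let $A_{\ge a}$ be the span of the PBW monomials in the $F_{\beta_l}$ with $l\ge a$. It is a subalgebra by \eqref{eq:LS}. Define $S_{\ge a}$ likewise. We show by induction on $a$ that $\gr A_{\ge a}=S_{\ge a}$, and that the symbol of $F_{\beta_a}$ is a multiple of $x_a$.

Assume the first assertion for $a$. The linear form $(w_a\rho,\cdot)$ is negative on $\beta_a$ and positive on $\beta_l$ for $l>a$. Hence the weight space $\beta_a$ of $A_{\ge a}$ is one-dimensional, which gives the second assertion. Consider
\[
\delta(u)=F_{\beta_a}u-q^{(\beta_a,\wt u)}uF_{\beta_a}.
\]
By \eqref{eq:LS}, this twisted derivation preserves $A_{\ge a+1}$. It is locally nilpotent there, since $(w_a\rho,\wt u+k\beta_a)<0$ for large $k$. Up to a scalar, the induced operator on $S_{\ge a}$ is
\[
x^s\longmapsto(1-q^{2\ell_{i_a}s_a})\,x_ax^s.
\]
No power of it kills a non-zero element involving $x_a$. Thus $\gr A_{\ge a+1}\subset S_{\ge a+1}$, and equality follows by comparing characters.

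So the filtration is defined by the $F_{\beta_a}$ and $\bd$. The relations of $S_{\w}$ now say that $\bd\in\Dq$.
\end{proof}

\section{The graph of a filtration}\label{sec3}

Throughout this section we fix a skew-polynomial filtration.

\subsection{Deformation weights}
Let $\Theta$ be the set of vectors $\theta=e_a+e_b-\bn$ of weight zero, where $a\neq b$, $\bn\in\N^N$, $n_a=n_b=0$, and
\begin{equation}\label{eq:edge}
\Lambda(\,\cdot\,,\theta)=c\,(e_b^*-e_a^*)\quad\text{for an integer }c>0.
\end{equation}
Equivalently, $\theta=c(g_b-g_a)$. We draw an edge $a\to b$ for each $\theta\in\Theta$ and call $\bn$ its \emph{tail}. An edge determines its vector, since $\theta_a=1$. The set $\Theta$ depends only on $\omega$. Put $\Theta^+=\{\theta\in\Theta\mid\bd(\theta)>0\}$.

The Hochschild cohomology of a skew-polynomial algebra is computed in \cite[Section 4]{NSW}. The part of $HH^2(S)$ lowering exponents by $\theta$ vanishes unless
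\begin{itemize}
\item $\theta=e_a+e_b-\bn$ with $a\ne b$ and $\bn\in\N^N$, and
\item for each $l$, either $\theta_l=1$ or $\omega(e_l,\theta)=0$.
\end{itemize}
Suppose that such a $\theta$ is non-zero and has weight zero. Then $\Lambda(\cdot,\theta)=\frac12\omega(\cdot,\theta)$ is non-zero, is supported on the coordinates where $\theta_l=1$, and vanishes on $\theta$. Hence $\theta\in\Theta$.

\begin{lemma}\label{lem:def}
There is a weight-preserving linear isomorphism $\phi:S\to A$ which splits the filtration and satisfies
\[
\phi(x^s)\phi(x^t)-\phi(x^sx^t)\in
\operatorname{span}\{\phi(x^{s+t-\eta})\mid 0\neq\eta\in\N\Theta^+\}.
\]
Moreover, $\Z\Theta^+$ is the kernel of $\wt$ on $\Z^N$.
\end{lemma}

\begin{proof}
Start with any splitting. Transport the product of $A$ to $S$ and write it as $\sum_\eta\mu_\eta$, where $\mu_\eta$ lowers exponents by $\eta$. Here $\mu_0$ is the product of $S$, and all other $\eta$ satisfy $\wt\eta=0$ and $\bd(\eta)>0$.

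Suppose that $\mu_\eta=0$ whenever $\eta\notin\N\Theta^+$ and $\bd(\eta)<k$. Let $\eta\notin\N\Theta^+$ have degree $k$. It is not a sum of two elements of $\N\Theta^+$, so associativity says that $\mu_\eta$ is a Hochschild cocycle. Since $\eta\notin\Theta$, it is the coboundary of a map $\psi_\eta$ lowering exponents by $\eta$. Replacing $\phi$ by $\phi\circ(1-\sum_\eta\psi_\eta)$ removes all these $\mu_\eta$ and changes no other component of degree at most $k$. Weight spaces are finite-dimensional, so the sums are locally finite and the process stabilizes on each weight space. This proves the first claim.

Consequently $A$ is graded by $\Z^N/\Z\Theta^+$, and every class $e_a$ occurs as a degree. The algebra is generated by the $F_i$, which are homogeneous because they span their weight spaces. So the grading group is generated by the $n$ classes attached to the simple roots. Therefore $\wt$ is injective on it.
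\end{proof}

\subsection{Colours and chains}

\begin{proposition}\label{prop:word}
One can enumerate the positive roots and assign a colour $j(a)\in\{1,\dots,n\}$ to each index $a$ so that the following hold.
\begin{enumerate}
\item The vector $C_j$ is the indicator vector of colour $j$. The edges are exactly $a\to a^+$, where $a^+$ is the next index of the same colour.
\item The vector $\gamma_a=\ell_{j(a)}g_a$ is integral, has weight $\alpha_{j(a)}$, and has $a$-th coordinate $1$. If $j(l)\ne j(a)$, then
\begin{equation}\label{eq:coord}
(\gamma_a)_l=c_{j(l)j(a)}\ \text{ for }l<a,\qquad(\gamma_a)_l=0\ \text{ for }l>a.
\end{equation}
\item An edge $\theta$ from $a$ to $a^+$ is either \emph{straight}, meaning $\gamma_{a^+}-\gamma_a=\theta$, or \emph{twisted}, meaning $\ell_{j(a)}=m>1$ and $\gamma_{a^+}-\gamma_a=m\theta$.
\item If all edges of colour $j(a)$ are straight, then \eqref{eq:coord} holds for all $l\ne a$. The tail of a twisted edge contains no index of the colour of that edge.
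\end{enumerate}
\end{proposition}

\begin{proof}
\emph{Step 1: the colours.} By Lemma~\ref{lem:form}(3),
\[
(\varpi_j,\wt g_a)=\Lambda(C_j,g_a)=(C_j)_a,\qquad\text{so}\qquad
\wt g_a=\sum_j(C_j)_a\,\alpha_j^\vee.
\]
The $g_a$ form a basis of $\mathbb Q^N$, and the edges are multiples of their differences. By Lemma~\ref{lem:def} the edges span the kernel of $\wt$. So the graph has $n$ components, $\wt g_a$ is constant on each, and these $n$ values are linearly independent. In particular, $\sum_j(C_j)_a\ge1$ for every $a$. Since $\sum_j\wt C_j=2\rho=\sum_a\beta_a$, equality holds for every $a$. Thus $\wt g_a=\alpha^\vee_{j(a)}$ for a unique $j(a)$, and the colour classes are the components.

Put $G_{la}=(g_a)_l=\Lambda(g_a,g_l)$. Then
\begin{equation}\label{eq:sym}
G_{la}+G_{al}=(\alpha^\vee_{j(l)},\alpha^\vee_{j(a)}),\qquad G_{aa}=1/\ell_{j(a)}.
\end{equation}
For an edge $a\to b$ of colour $j$, the coordinates of $\theta=c(g_b-g_a)$ give
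\begin{equation}\label{eq:mono}
G_{ab}=\frac1{\ell_j}+\frac1c,\qquad G_{ba}=\frac1{\ell_j}-\frac1c,\qquad
G_{lb}\le G_{la}\ \text{ for }l\ne a,b.
\end{equation}

\emph{Step 2: no branching.} If $a\to b$ and $a'\to b$ with $a\neq a'$, then $G_{a'a}\ge G_{a'b}>1/\ell_j$, and likewise $G_{aa'}>1/\ell_j$. This contradicts \eqref{eq:sym}. If $a\to b$ and $a\to b'$ with $b\ne b'$, then $G_{b'b}\le G_{b'a}<1/\ell_j$, and likewise $G_{bb'}<1/\ell_j$. This is again impossible. So each colour class is a directed path or a directed cycle.

\emph{Step 3: the first vertex.} Let $k$ be the maximum over $a$ of $\deg\partial_j(X_a)-\deg X_a$. By \eqref{eq:der}, $\partial_j$ raises degrees by at most $k$ and induces a non-zero twisted derivation of $S$. Choose a non-zero $\Z^N$-homogeneous component $D$ of it. It lowers exponents by some $\gamma\in\Z^N$ with $\wt\gamma=\alpha_j$.

In the quantum torus of $S$, write $D(x_l)=\kappa_l\,x^{-\gamma}x_l$ and put $t_l=q^{-2\Lambda(e_l,\gamma)}$. The Leibniz rule gives
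\[
D(x_lx_{l'})=(\kappa_l+t_l\kappa_{l'})\,x^{-\gamma}x_lx_{l'}.
\]
Applying $D$ to the relations of $S$, we obtain $\kappa_l(1-t_{l'})=\kappa_{l'}(1-t_l)$. The vectors $(\kappa_l)$ and $(1-t_l)$ are non-zero, hence proportional. Since $D(x_l)\in S$, we conclude that $\gamma\le e_l$ coordinatewise whenever $\Lambda(e_l,\gamma)\ne0$.

The vector $\gamma$ has a positive coordinate, say at $f$. So $f$ is the only such $l$, the $f$-th coordinate of $\gamma$ is $1$, and $\Lambda(\cdot,\gamma)$ is a multiple of $e_f^*$. Since $\Lambda(\gamma,\gamma)=\ell_j$, we get $\gamma=\ell_jg_f$. We have found a vertex $f$ of colour $j$ such that
\begin{equation}\label{eq:first}
\ell_jg_f\in\Z^N,\qquad G_{lf}\le0\ \text{ for }l\ne f.
\end{equation}
By \eqref{eq:mono} no edge ends at $f$. Thus colour $j$ is a path $f=a_1\to a_2\to\cdots$.

\emph{Step 4: one colour.} For $u>1$, let $c$ belong to the edge $a_{u-1}\to a_u$. By \eqref{eq:mono} and \eqref{eq:first},
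\begin{equation}\label{eq:chain}
0\ge G_{a_ua_1}\ge\cdots\ge G_{a_ua_{u-1}}=\frac1{\ell_j}-\frac1c>-1.
\end{equation}
So $c\le\ell_j$. The vector $g_{a_u}-g_{a_{u-1}}\in\frac1m\Z^N$ has a coordinate equal to $1/c$, so $c$ divides $m$. Hence either $c=\ell_j$, or $c=1$ and $\ell_j=m>1$. This proves (3). Starting from \eqref{eq:first}, it also shows that all $\gamma_a$ are integral.

If all edges of colour $j$ are straight, then \eqref{eq:chain} gives $G_{a_ua_v}=0$ for $u>v$, and \eqref{eq:sym} gives $G_{a_va_u}=2/\ell_j$. This is the first part of (4), for any enumeration respecting the path.

Now let $a\to b$ be twisted, and let $l\neq a,b$ have the same colour. The coordinate $\theta_l$ equals $G_{lb}-G_{la}$, and by \eqref{eq:sym} it also equals $G_{al}-G_{bl}$. By \eqref{eq:chain}, one of these is a difference of two numbers in $(-1,0]$. Being an integer, $\theta_l$ is zero.

\emph{Step 5: two colours.} Let $j(l)\ne j(a)$. By \eqref{eq:mono} and \eqref{eq:first}, both $G_{la}$ and $G_{al}$ are at most $0$. If the colours are not adjacent in the Dynkin diagram, both vanish by \eqref{eq:sym}. If they are adjacent, then
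\[
G_{la}+G_{al}=-1/\min(\ell_{j(l)},\ell_{j(a)}).
\]
Since $\gamma_a$ and $\gamma_l$ are integral, exactly one of the two summands is non-zero. Write $l\prec a$ if $G_{la}\ne0$. By \eqref{eq:mono}, $l\prec a$ and $a\to b$ imply $l\prec b$. So $\prec$ shuffles the two paths into a total order.

The Dynkin diagram is a tree. Adding one colour at a time, each adjacent to exactly one earlier colour, we obtain a total order on all indices which induces all these shuffles. With this enumeration, (1) and \eqref{eq:coord} hold.
\end{proof}

\begin{corollary}\label{cor:cone}
The set $\Theta$ consists of $N-n$ linearly independent vectors, and $\bd(\theta)>0$ for all of them. There are lifts $X_a$ which, together with any integral $\bd'$ positive on $\Theta$, define a skew-polynomial filtration with the same form $\omega$.
\end{corollary}

\begin{proof}
There are $N-n$ edges, and $\Theta^+$ spans a lattice of rank $N-n$. So $\Theta^+=\Theta$ is linearly independent. For the last statement take $X_a=\phi(x_a)$, with $\phi$ from Lemma~\ref{lem:def}.
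\end{proof}

\section{Quantum degree cones and the classification}\label{sec4}

\subsection{Proof of Theorem A}
Put
\[
\theta^{(a)}=\gamma^{\w}_{a^+}-\gamma^{\w}_a=e_a+e_{a^+}+\sum_{a<l<a^+}c_{i_li_a}e_l.
\]
By \eqref{eq:gamma}, these $N-n$ vectors belong to the set $\Theta$ of $S_{\w}$, so they exhaust it. By Corollary~\ref{cor:cone}, every integral $\bd\in\Dq$ is positive on them.

Conversely, let $\bd'$ be integral and positive on all $\theta^{(a)}$. Apply Corollary~\ref{cor:cone} to any $\F^{\bd}_{\w}$. It gives a filtration with degree function $\bd'$ and the relations of $S_{\w}$. By Lemma~\ref{lem:rigid}, $\bd'\in\Dq$. Two open rational polyhedral cones with the same lattice points are equal, which proves the first statement.

Let $\bd^{(a)}(\beta)=\max(0,(w_a\varpi_{i_a},\beta))$. This equals $(w_a\varpi_{i_a},\beta_l)$ on $\beta_l$ for $l>a$, and $0$ for $l\le a$. So $\bd^{(a)}(\gamma_b^{\w})=0$ for $b\le a$. For $b>a$, \eqref{eq:tel} gives $\bd^{(a)}(\gamma_b^{\w})=(\varpi_{i_a},\alpha_{i_b})$. Hence
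\[
\bd^{(a)}(\theta^{(b)})=\ell_{i_a}\delta_{ab}.
\]
The functions vanishing on all $\theta^{(b)}$ are the linear functions of the roots. The second statement follows. \qed

\subsection{Proof of Theorem B(1) and (2)}
In case (1) we have $m=1$, so no edge is twisted. In case (2), $\Lambda$ is triangular for some enumeration, hence so is $G$. A twisted edge would have both $G_{ab}\neq0$ and $G_{ba}\ne0$ by \eqref{eq:mono}. So again all edges are straight.

Enumerate the roots as in Proposition~\ref{prop:word}. Then
\[
\gamma_a=e_a+\sum_{l<a}c_{j(l)j(a)}e_l,\qquad\wt\gamma_a=\alpha_{j(a)}.
\]
Comparing with \eqref{eq:tel}, we find inductively that $\beta_a=s_{j(1)}\cdots s_{j(a-1)}\alpha_{j(a)}$. All these roots are positive, so $\w=s_{j(1)}\cdots s_{j(N)}$ is reduced. Now $\gamma_a=\gamma_a^{\w}$, so $\Lambda=\Lambda_{\w}$ by \eqref{eq:gamma}. By Lemma~\ref{lem:rigid}, the filtration is $\F^{\bd}_{\w}$.

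By Lemma~\ref{lem:form}(4), the filtration determines $\bd$ and $\omega$. The form $\omega$ determines the relative order of any two non-orthogonal roots. Two orders which agree on these pairs are related by interchanging adjacent orthogonal roots, that is, by commutation moves. \qed

\section{Flips}\label{sec5}

\subsection{Crossing a facet}

\begin{definition}\label{def:flip}
Two skew-polynomial filtrations differ by a \emph{change of degrees} if they can be defined by the same $X$. They differ by a \emph{flip} if they can be defined by the same $\bd$ and by systems which agree except at one root $\beta_l=\beta_a+\beta_b$, where the generators are $X_aX_b-\tau X_bX_a$ and $X_aX_b-\sigma X_bX_a$ respectively.
\end{definition}

\begin{lemma}\label{lem:flip}
Suppose that $\theta=e_a+e_b-e_l$ is an edge $a\to b$ of a skew-polynomial filtration, with constant $c$ as in \eqref{eq:edge}, and that $j(l)\ne j(a)$. After a change of degrees, the filtration admits a flip with
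\[
\tau=q^{\omega(e_a,e_b)},\qquad\sigma=q^{2c}\tau.
\]
In the new graded algebra $x_ax_b=\sigma x_bx_a$. The indices $a,b$ receive the old colour of $l$, the index $l$ receives the old colour of $a$, and the other colours do not change.
\end{lemma}

\begin{proof}
Choose an integral $\bd_0$ which vanishes on $\theta$ and is positive on the rest of $\Theta$. Take $X_k=\phi(x_k)$ as in Lemma~\ref{lem:def}. Then $X$ and $\bd_0$ define a filtration. Let $B$ be its graded algebra, and let $y_k\in B$ be the symbol of $X_k$.

The vector $e_k+e_{k'}-r\theta$, with $r\ge1$, is non-negative only if $\{k,k'\}=\{a,b\}$ and $r=1$. So the $y_k$ satisfy the relations of $S$, except that
\[
y_ay_b-\tau y_by_a=\kappa y_l.
\]
Here $\kappa\ne0$. Otherwise the filtration would be skew-polynomial with form $\omega$, and $\bd_0(\theta)=0$ would contradict Corollary~\ref{cor:cone}.

By \eqref{eq:edge}, $y_ay_l=\sigma y_ly_a$ and $y_ly_b=\sigma y_by_l$. These two relations read
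\begin{align*}
y_a^2y_b-(\sigma+\tau)y_ay_by_a+\sigma\tau\,y_by_a^2&=0,\\
y_ay_b^2-(\sigma+\tau)y_by_ay_b+\sigma\tau\,y_b^2y_a&=0.
\end{align*}
They are symmetric in $\sigma$ and $\tau$. Hence $z=y_ay_b-\sigma y_by_a$ satisfies $y_az=\tau zy_a$ and $zy_b=\tau y_bz$. It also commutes up to scalars with the $y_k$ for $k\ne a,b,l$. So we may replace $y_l$ by $z$. The ordered monomials in the new generators span $B$, and they form a basis by comparison of characters.

Lift $z$ to $X_aX_b-\sigma X_bX_a$. In the new system, all commutation relations other than the one for $X_a,X_b$ have error terms of smaller $\bd_0$-degree. There are finitely many such terms. So for $M\gg0$, the new system and $\bd_1=M\bd_0-e_l^*$ define a skew-polynomial filtration.

For $M\gg0$, the function $\bd_1$ is also positive on $\Theta$. In the filtration defined by $X$ and $\bd_1$, the element $X_aX_b-\tau X_bX_a$ has symbol $\kappa x_l$, so it may replace $X_l$. Thus the two filtrations differ by a flip.

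It remains to determine the colours. Let $N_j\in B$ be the product of the $y_k$ of colour $j$ with $k\ne a,b$, multiplied by $z$ if $j=j(a)$. It commutes with each $y_k$ up to a scalar. Its leading exponent for the old filtration is $C_j$, so by Lemma~\ref{lem:form}(3),
\[
N_ju=q^{(2\varpi_j-\wt C_j,\ \wt u)}\,uN_j
\]
for all weight vectors $u\in B$. Its leading exponent for the new filtration has the same weight, and therefore satisfies the identity of Lemma~\ref{lem:form}(3) for the new form. By non-degeneracy, it is the new $C_j$. The new leading exponents of $z$ and $y_l$ are $e_l$ and $e_a+e_b$, which proves the claim.
\end{proof}

\subsection{Proof of Theorem B(3)}
Let $m>1$. Number the short simple roots $1,\dots,i$ along the Dynkin diagram so that $\alpha_i$ is adjacent to a long simple root $\alpha_{i+1}$.

Take a decomposition $\w$ beginning with $s_is_{i+1}s_i$. Then $\theta^{(1)}=e_1+e_3-e_2$, with $c=1$ and $(\beta_1,\beta_3)=m-2$. After the flip, the generators of weights $\beta_1$ and $\beta_3$ commute with the factor $q^m\ne q^{\pm(m-2)}$. By Lemma~\ref{lem:form}(4), the new filtration is not one of Lusztig's.

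Now consider any skew-polynomial filtration. If it has no twisted edge, it is one of Lusztig's, by the proof of parts (1) and (2). Suppose that it has a twisted edge $a\to a^+$, of colour $j$. By Proposition~\ref{prop:word}, the tail is
\[
-\frac1m\sum_{a<l<a^+}c_{j(l)j}\,e_l.
\]
This vector is integral, and it is non-zero for weight reasons. Hence $j=i+1$, and the tail is the sum of the $e_l$ of colour $i$ between $a$ and $a^+$.

Call an edge of colour $p$, with $2\le p\le i+1$, \emph{descending} if its tail is the sum of the $e_l$ of colour $p-1$ lying between its ends. Our twisted edge is descending. Suppose that the tail of a descending edge has at least two terms. Two consecutive ones form an edge of the short colour $p-1$, with no index of colour $p$ between its ends. All edges of a short colour are straight. By Proposition~\ref{prop:word}(4), the tail of the new edge is therefore the sum of the $e_l$ of colour $p-2$ between its ends. This tail is non-zero, so $p\ge3$ and the new edge is descending.

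Continuing, we reach a descending edge whose tail has exactly one term. Lemma~\ref{lem:flip} changes the three colours involved from $(p,p,p-1)$ to $(p-1,p-1,p)$. This lowers the positive integer $\sum_aj(a)$ by one. After finitely many such steps no twisted edge remains. Changes of degrees and flips are symmetric relations, so the proof is complete. \qed

\section{Examples}\label{sec6}

\subsection{Lie algebra $\tt D_4$}
For $\w=s_2s_1s_2s_3s_2s_4s_2s_1s_2s_3s_2s_4$, the long list of inequalities computed in \cite{BFF} reduces by Theorem A to eight:
\begin{gather*}
d_{2k-1}+d_{2k+1}>d_{2k}\quad(1\le k\le5),\\
d_2+d_8>d_3+d_5+d_7,\quad d_4+d_{10}>d_5+d_7+d_9,\quad d_6+d_{12}>d_7+d_9+d_{11}.
\end{gather*}

\subsection{The PBW filtration in simply-laced type}

\begin{corollary}
If $\g$ is simply laced of rank at least $3$, no skew-polynomial filtration of $U_q(\n^-)$ has all its generators in degree one.
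\end{corollary}

\begin{proof}
Restricting to the subalgebra of a subdiagram, we may assume that $\g$ has type $\tt A_3$. By Theorems A and B, there would be a reduced word of length $6$ in which two consecutive occurrences of a letter always enclose exactly one adjacent letter.

Consider the occurrences of the middle letter $2$. With one occurrence, the length is at most $5$. With two, up to symmetry the word is $212$ with at most one further letter $3$. With three, it is $21232$ up to symmetry. Four or more are impossible. So the length is never $6$.
\end{proof}

\subsection{Lie algebra $\tt C_2$}
Let $\alpha_1$ be short, and put
\[
X=F_2F_1-q^2F_1F_2,\qquad Z=XF_1-q^{-2}F_1X.
\]
The quantum Serre relations give $F_2X=q^{-2}XF_2$ and show that $Z$ is central. This is the presentation used in \cite{AD}, and it is the result of the flip in Section~\ref{sec5}. The elements $F_1,F_2,X,Z$ define a skew-polynomial filtration whenever
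\[
d_{\alpha_1}+d_{\alpha_2}>d_{\alpha_1+\alpha_2},\qquad
d_{\alpha_1}+d_{\alpha_1+\alpha_2}>d_{2\alpha_1+\alpha_2}.
\]
These are the inequalities of the classical degree cone. So in type $\tt C_2$ every classical degree function lifts to the quantum group. This includes the PBW degree and the degrees giving the Feigin--Fourier--Littelmann basis, although these lie in no quantum degree cone.

\end{document}
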